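\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\mcc}{\mathcal C}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mca}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Short proofs of persistence and spreading properties under $q$-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutillon, Kim and Roques studied a periodic KPP equation whose diffusion law depends on a real parameter $q$. They showed that every $q\neq0$ can raise or lower both the ability of persistence and the spreading speed, compared with Fickian diffusion ($q=0$). For a constant growth rate, they showed that the speed is symmetric about $q=1/2$ and maximal there.

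We give short, self-contained proofs of these two theorems. One choice of coefficients yields all the comparisons, between any two values of $q$. One first-order system, satisfied by an eigenfunction and its flux, yields the symmetry and the maximality. We also give elementary proofs of their two other theorems, on limits and monotonicity in $q$, under weaker assumptions.
\end{abstract}

\section{Introduction}

This paper deals with the family of equations
\begin{equation}\label{eq:KPP}
\partial_tu=\partial_x\left(D(x)^{1-q}\,\partial_x(D(x)^qu)\right)+f(x,u),\qquad t>0,\ x\in\R,
\end{equation}
where $q\in\R$, the coefficient $D$ is positive, $f$ is of KPP type, and both are $1$-periodic in $x$. The values $q=0$, $1/2$ and $1$ give the Fickian, Stratonovich and Fokker--Planck laws.

Since the work of G\"artner and Freidlin \cite{GF}, the large-time behavior of such equations has been described by periodic principal eigenvalues. These decide whether a population persists \cite{BHR05,BHR25} and how fast it spreads \cite{BHN,Wei}. Bengfort, Malchow and Hilker \cite{BMH} compared the speeds numerically for $q\in[0,1]$.

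Boutillon, Kim and Roques \cite{BKR} then proved four theorems on the role of $q$. Their Theorem~3.1 says that $q$-diffusion can be better or worse than Fickian diffusion, and their Theorem~3.6 gives the symmetry about $q=1/2$. Their Theorems~3.10 and~3.12 concern limits and monotonicity in $q$. The proofs reduce \eqref{eq:KPP} to equations with Fickian or constant diffusion. They then call on a drift-reversal theorem of Boutillon, Hamel and Roques \cite{BHR25}, on results from \cite{BHR05,CL,Nad}, and on stochastic calculus.

\paragraph{Problematic of this work.}
We look for direct proofs of Theorems~3.1 and~3.6 of \cite{BKR}, which lead that paper. Since it does not single out one main theorem, we prove all four in full. We use the existence and uniqueness of the principal eigenpair and, for one limit, the Rayleigh formula. Everything else is calculus in the variable $x$.

\paragraph{Layout.}
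Section~\ref{s:standard} fixes the setting. Section~\ref{s:results} states the theorems and their two ingredients. Section~\ref{s:discussion} compares the arguments with earlier ones and records where the ideas come from. The proofs are in Section~\ref{s:proofs}.

\section{Main assumptions and standard properties}\label{s:standard}

\subsection{Assumptions}

The results involve $f$ only through the growth rate $r(x):=\partial_uf(x,0)$. As in \cite[Section~3]{BKR}, the functions $r\in\mcc^{0,\alpha}(\R)$ and $D\in\mcc^{2,\alpha}(\R)$ are $1$-periodic, and $D>0$. Integrals without bounds are over $[0,1]$. The harmonic mean of $\sqrt D$ is denoted by
\[H:=\Big(\int D^{-1/2}\Big)^{-1}.\]

\subsection{Standard persistence and spreading properties}

Let $q,\lambda\in\R$. By the Krein--Rutman theorem, there is exactly one real number $k=k_q^\lambda[r;D]$ for which
\[(D^{1-q}(D^q\psi)')'+r\psi=k\psi\]
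has a positive $\mcc^2$ solution with $e^{\lambda x}\psi$ $1$-periodic. This solution is unique up to a constant factor. We work with $v=D^q\psi$, and so we set
\begin{align}
A_qv&:=D^q(D^{1-q}v')'+rv=Dv''+(1-q)D'v'+rv,\label{eq:A}\\
\mcp_\lambda&:=\{v\in\mcc^2(\R)\ :\ v>0,\ v(\cdot+1)=e^{-\lambda}v\}.\nonumber
\end{align}
Thus \emph{$k_q^\lambda$ is the only number $k$ such that $A_qv=kv$ has a solution in $\mcp_\lambda$}. We call such a solution an eigenfunction. It is clear from \eqref{eq:A} that, for constants $\delta\in\R$ and $\eps>0$,
\begin{equation}\label{eq:scaling}
k_q^\lambda[r+\delta;D]=k_q^\lambda[r;D]+\delta,\qquad
k_q^\lambda[\eps r;D]=\eps\,k_q^\lambda[r;D/\eps].
\end{equation}

Following \cite{BKR}, we call $k_q^0$ the \emph{ability of persistence}; the population persists exactly when it is positive. In that case, the \emph{spreading speed} is
\begin{equation}\label{eq:FG}
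c_q^*[r;D]:=\inf_{\lambda>0}\frac{k_q^\lambda[r;D]}{\lambda}.
\end{equation}
When $k_q^0\le0$, we set $c_q^*:=0$.

\section{Results}\label{s:results}

\subsection{Comparison of two values of \texorpdfstring{$q$}{q}}

The first theorem says that no diffusion law dominates another.

\begin{theorem}\label{thm:compare}
Let $p$ and $q$ be distinct real numbers, in either order.
\begin{enumerate}[label=(\roman*)]
\item For every nonconstant $D$, there is $r\in\mcc^{2,\alpha}(\R)$ such that
\[0<k_p^0[r;D]<k_q^0[r;D]\qquad\text{and}\qquad 0<c_p^*[r;D]<c_q^*[r;D].\]
\item For every nonconstant $r$, there is a smooth $D$ such that $k_p^0[r;D]<k_q^0[r;D]$.
\end{enumerate}
\end{theorem}

The cases $q=0$ and $p=0$ are the four items of \cite[Theorem~3.1]{BKR}. The other cases supply the comparisons left open in \cite[Remark~3.2]{BKR}.

There are two ingredients. The first replaces the eigenvalue with the weighted average
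\[m_q[r;D]:=\frac{\int rD^{-q}}{\int D^{-q}}.\]

\begin{proposition}\label{prop:average}
As $\eps\to0^+$, we have $k_q^0[\eps r;D]=\eps\,m_q[r;D]+O(\eps^2)$.
\end{proposition}

The second controls the speed by the ability of persistence.

\begin{proposition}\label{prop:flux}
Let $\lambda>0$ and $\mu:=k_q^\lambda-k_q^0$. Let $\varphi\in\mcp_0$ and $v\in\mcp_\lambda$ be eigenfunctions of $A_q$. Then $u:=v/\varphi$ and its flux $w:=-D^{1-q}\varphi^2u'$ belong to $\mcp_\lambda$, and
\begin{equation}\label{eq:system}
-u'=D^{q-1}\varphi^{-2}\,w,\qquad -w'=\mu\,D^{-q}\varphi^2\,u.
\end{equation}
Moreover, $0<\mu\le H^2\lambda^2$. If $k_q^0>0$, then
\begin{equation}\label{eq:speed}
0<c_q^*\le2H\sqrt{k_q^0}.
\end{equation}
\end{proposition}

\subsection{Constant growth rate}

The second theorem is \cite[Theorem~3.6]{BKR}.

\begin{theorem}\label{thm:constant}
Let $r$ be a positive constant. Then, for all $q\in\R$,
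\[c_q^*[r;D]=c_{1-q}^*[r;D]\le c_{1/2}^*[r;D]=2H\sqrt r.\]
\end{theorem}

No further ingredient is needed. Here $\varphi=1$, and exchanging $u$ and $w$ in \eqref{eq:system} exchanges $q$ and $1-q$, up to the constant factor $\mu$. The maximality comes from \eqref{eq:speed}.

\subsection{Limiting behavior and (non-)monotonicity in \texorpdfstring{$q$}{q}}

We return to a general $r$. Let $\underline\mca$ and $\overline\mca$ be the sets of local minimum points and local maximum points of $D$.

\begin{theorem}\label{thm:limits}
\begin{enumerate}[label=(\roman*)]
\item If every local extremum of $D$ is strict, then
\[\lim_{q\to+\infty}k_q^0[r;D]=\sup_{\underline\mca}r,\qquad
\lim_{q\to-\infty}k_q^0[r;D]=\sup_{\overline\mca}r.\]
\item If $D$ is nonconstant, then $c_q^*[r;D]=O(1/|q|)$ as $q\to\pm\infty$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.10]{BKR}, where $D''\ne0$ at the extrema and no rate is given. The suprema are maxima when there are finitely many extrema in a period.

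\begin{theorem}\label{thm:monotone}
\begin{enumerate}[label=(\roman*)]
\item If $r$ is constant, then $k_q^0=r$ for all $q$.
\item Let $r$ and $D$ be even, and monotonic on $[0,1/2]$. Then $q\mapsto k_q^0$ is nonincreasing if they vary in the same direction there, and nondecreasing if they vary in opposite directions.
\item For $D(x)=2+\cos2\pi x$ and $r(x)=\cos4\pi x$, the map $q\mapsto k_q^0$ is not monotonic.
\item If $D$ is nonconstant and $k_q^0>0$ for some $q$, then $q\mapsto c_q^*$ is not monotonic.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.12]{BKR}, whose item (ii) also requires $D\in\mcc^3$, $r\in\mcc^4$, $r'\neq0$ on $(0,1/2)$ and $r''(0)r''(1/2)\ne0$.

\section{Discussion}\label{s:discussion}

\paragraph{The comparison theorem.}
Two ideas are kept from \cite{BKR}: the large-diffusion limit, of which Proposition~\ref{prop:average} is a quantitative form, and the comparison of speeds near extinction. That paper uses four constructions for its four items. They rest on a reduction to Fickian diffusion, a large-potential result from \cite{BHR05}, a variational formula, elliptic compactness, and the convexity, evenness and analyticity of $\lambda\mapsto k_q^\lambda$. None of these is needed here, and the single relation $D^{p-q}=e^r$ covers all the items. Our test-function bound is the classical one going back to Barta \cite{Bar}, and the test function is the usual first-order corrector of perturbation theory.

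\paragraph{The case of constant $r$.}
The proof in \cite{BKR} changes the space variable and shows that the left and right speeds agree. It then quotes \cite[Theorem~2.2]{BHR25} for the symmetry and \cite{Nad} for the maximality. System \eqref{eq:system} replaces these four steps.

Passing from a solution to its flux is a classical Darboux transformation \cite{Dar}, known for Fokker--Planck operators as supersymmetry \cite{BB}. The closest earlier use is in \cite{BHR25}. For a drift of zero mean, the formula displayed after Theorem~2.2 there is this transformation, up to an exponential factor. For a general drift, which is the case applied in \cite{BKR}, a periodic eigenfunction is built there as a combination of two auxiliary solutions. Working in $\mcp_\lambda$ removes that construction, because the flux already lies in the right class.

For $D=1$, the bound \eqref{eq:speed} is in \cite[Theorem~2.6]{BHR25}. The general bound could be deduced from that case through the changes of variables in \cite{BKR,Roq}. Here it follows from multiplying the two equations in \eqref{eq:system}.

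\paragraph{Limits and monotonicity.}
Theorem~\ref{thm:limits}\,(i) is a large-advection limit of the type found by Chen and Lou \cite{CL}, to whose proof \cite{BKR} refers. Peng and Zhou \cite{PZ} treated degenerate drifts with finitely many sign changes, including the periodic case. We follow their scheme of a test function and a concentration estimate, and obtain the latter from one pointwise inequality. In Theorem~\ref{thm:limits}\,(ii), integrating \eqref{eq:system} replaces exit-time estimates. In Theorem~\ref{thm:monotone}\,(ii), the monotonicity of the eigenfunction replaces a coupling of diffusions. That monotonicity is known, see for instance \cite[Section~2]{CLM}, and we include its proof.

\paragraph{Scope.}
The flux argument is specific to one space dimension, which is also the setting of \cite{BKR}.

\section{Proofs and technical lemmas}\label{s:proofs}

\subsection{Proof of Propositions~\ref{prop:average} and~\ref{prop:flux}}

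If $v>0$ solves $A_qv=kv$ and $z\in\mcc^2(\R)$, the product rule gives Lagrange's identity
\begin{equation}\label{eq:lagrange}
\big(D^{1-q}v^2(z/v)'\big)'=v(D^{1-q}z')'-z(D^{1-q}v')'=D^{-q}v\,(A_qz-kz).
\end{equation}

\begin{lemma}\label{lem:test}
For every $z\in\mcp_\lambda$, we have $\min(A_qz/z)\le k_q^\lambda\le\max(A_qz/z)$.
\end{lemma}

\begin{proof}
Take an eigenfunction $v\in\mcp_\lambda$. Since $z/v$ is periodic, $(z/v)'$ has at least two zeros. By Rolle's theorem and \eqref{eq:lagrange}, $A_qz=k_q^\lambda z$ at some point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
The function $(m_q-r)D^{-q}$ has zero mean, so its primitives are periodic. Choose the primitive $G$ with $\int D^{q-1}G=0$, and let $\chi$ be a primitive of $D^{q-1}G$. Then $\chi$ is periodic, of class $\mcc^2$, and $D^q(D^{1-q}\chi')'=m_q-r$. For small $\eps$, the function $z:=1+\eps\chi$ is in $\mcp_0$, and
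\[\frac{D^q(D^{1-q}z')'+\eps rz}{z}=\frac{\eps m_q+\eps^2r\chi}{1+\eps\chi}=\eps m_q+O(\eps^2)\]
uniformly in $x$. Lemma~\ref{lem:test} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
The first equation in \eqref{eq:system} is the definition of $w$. The second is \eqref{eq:lagrange} with $(\varphi,v)$ in place of $(v,z)$. It shows that $w$ is monotonic and of class $\mcc^2$.

Clearly $u\in\mcp_\lambda$ and $w(\cdot+1)=e^{-\lambda}w$. Since $u(1)<u(0)$, the function $w$ is positive at some $x_0$. It is therefore positive on $x_0+\Z$, and on $\R$ by monotonicity. So $w\in\mcp_\lambda$, and $w(1)<w(0)$ forces $\mu>0$.

The functions $-u'/u$ and $-w'/w$ are thus positive. Each has integral $\lambda$, and their product is $\mu/D$ by \eqref{eq:system}. The arithmetic-geometric mean inequality gives
\[2\lambda=\int\Big(-\frac{u'}u-\frac{w'}w\Big)\ge2\int\sqrt{\frac\mu D}=\frac{2\sqrt\mu}{H},\]
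that is, $\mu\le H^2\lambda^2$.

Now let $k_q^0>0$. Then $c_q^*\le\inf_{\lambda>0}(k_q^0/\lambda+H^2\lambda)=2H\sqrt{k_q^0}$. Lemma~\ref{lem:test} with $z=e^{-\lambda x}$ gives $k_q^\lambda\ge\min(\lambda^2D-(1-q)\lambda D'+r)$, so $k_q^\lambda/\lambda\ge1$ for all $\lambda$ above some $\Lambda>0$. For $0<\lambda\le\Lambda$, we have $k_q^\lambda/\lambda\ge k_q^0/\Lambda$ because $\mu>0$. Hence $c_q^*>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

Suppose that $r$ and $D$ are continuous, nonconstant, and related by $D^{p-q}=e^r$. Since $\int(r-m_p)D^{-p}=0$ and the exponential is increasing,
\begin{equation}\label{eq:order}
(m_q-m_p)\int D^{-q}=\int(r-m_p)\,e^rD^{-p}=\int(r-m_p)(e^r-e^{m_p})D^{-p}>0.
\end{equation}

\begin{proof}[Proof of item (i)]
Let $r_0:=\eps(p-q)\ln D$. By \eqref{eq:order} and Proposition~\ref{prop:average}, we can fix $\eps>0$ such that $k_p^0[r_0;D]<k_q^0[r_0;D]$. After adding a constant to $r_0$, we have $0=k_p^0[r_0;D]<k_q^0[r_0;D]$. Take $r:=r_0+\delta$ with $\delta>0$. Then $\delta=k_p^0[r;D]<k_q^0[r;D]$. By \eqref{eq:speed}, $c_q^*[r_0;D]>0$ and, for small $\delta$,
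\[0<c_p^*[r;D]\le2H\sqrt\delta<c_q^*[r_0;D]\le c_q^*[r;D].\qedhere\]
\end{proof}

\begin{proof}[Proof of item (ii)]
By \eqref{eq:order}, $m_p[r;D_0]<m_q[r;D_0]$ for $D_0:=e^{r/(p-q)}$. This strict inequality remains true for a smooth, positive, periodic $D_1$ that is uniformly close to $D_0$. By \eqref{eq:scaling} and Proposition~\ref{prop:average}, $D:=D_1/\eps$ is suitable for small $\eps>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

Since $A_q1=r$, we have $k_q^0=r$, and we take $\varphi=1$ in Proposition~\ref{prop:flux}. For $\lambda>0$, the flux $w\in\mcp_\lambda$ satisfies, by \eqref{eq:system},
\[A_{1-q}w=D^{1-q}(D^qw')'+rw=-\mu D^{1-q}u'+rw=(\mu+r)w=k_q^\lambda w.\]
Hence $k_{1-q}^\lambda=k_q^\lambda$, and $c_{1-q}^*=c_q^*$.

Next, $z(x):=\exp\big(-\lambda H\int_0^xD^{-1/2}\big)$ is in $\mcp_\lambda$ and satisfies $\sqrt D\,z'=-\lambda Hz$. Thus $A_{1/2}z=(r+H^2\lambda^2)z$, and \eqref{eq:FG} gives $c_{1/2}^*=2H\sqrt r$. Finally, $c_q^*\le2H\sqrt r$ by \eqref{eq:speed}.\qed

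\subsection{Proof of Theorems~\ref{thm:limits} and~\ref{thm:monotone}}

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item (i)]
On periodic functions, $A_q$ is symmetric for the weight $D^{-q}$. The Rayleigh formula reads
\begin{equation}\label{eq:rayleigh}
k_q^0=\max_\eta\frac{\int(r\eta^2-D\eta'^2)D^{-q}}{\int\eta^2D^{-q}},
\end{equation}
where $\eta$ ranges over the nonzero $1$-periodic $\mcc^1$ functions, and the eigenfunction is a maximizer. We let $q\to+\infty$ and set $M:=\sup_{\underline\mca}r$. For $q\to-\infty$, write the weight as $(1/D)^{-|q|}$ and argue in the same way with the local minima of $1/D$.

\emph{Step 1. Lower bound.} Let $x_0\in\underline\mca$. Take a closed interval $I$ centered at $x_0$, of length less than $1$, on which $D$ is minimal only at $x_0$. The probability measures on $I$ proportional to $D^{-q}\de x$ converge weakly to the Dirac mass at $x_0$. Fix $\eta$ equal to $1$ near $x_0$ and to $0$ outside $I+\Z$. Its quotient in \eqref{eq:rayleigh} tends to $r(x_0)$. Hence $\liminf k_q^0\ge M$.

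\emph{Step 2. Upper bound.} Let $v\in\mcp_0$ be the eigenfunction such that $\psi:=D^{-q/2}v$ has $\int\psi^2=1$, and let $g:=D^{-q/2}|v'|$. By \eqref{eq:rayleigh},
\[\min r\le k_q^0=\int r\psi^2-\int Dg^2.\]
So $\int g^2\le C$, with $C$ independent of $q$. Fix $\eps>0$ and let $F:=\{x\in[0,1]:r(x)\ge M+\eps\}$. Then
\[k_q^0\le M+\eps+(\max r-M)\int_F\psi^2,\]
and it is enough to show that $\int_F\psi^2\to0$.

By uniform continuity of $r$, for all small $h\in(0,1)$, the function $D$ has no local minimum within distance $h$ of $F$. Define the compact sets
\[F_\pm:=\{x\in F:\ D(x\pm t)\le D(x)\text{ for all }t\in[0,h]\}.\]
They cover $F$, since values above $D(x)$ on both sides of $x$ would enclose a local minimum. On $F_\pm$ we have $D(x\pm h)<D(x)$, since equality would give a local minimum between $x$ and $x\pm h$. So $D(x\pm h)\le\theta D(x)$ on $F_\pm$, for some $\theta\in(0,1)$ independent of $q$. For $x\in F_\pm$, multiply the inequality $v(x)\le v(x\pm h)+\int_0^h|v'(x\pm t)|\de t$ by $D(x)^{-q/2}$ to get
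\[\psi(x)\le\theta^{q/2}\psi(x\pm h)+\int_0^hg(x\pm t)\de t\le\theta^{q/2}\psi(x\pm h)+\sqrt{Ch}.\]
Hence $\int_F\psi^2\le4\theta^q+4Ch$. Let $q\to+\infty$, and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item (ii)]
Apply Proposition~\ref{prop:flux} with growth rate $0$, so that $\varphi=1$ and $\mu=k_q^\lambda[0;D]$. The functions $u,w\in\mcp_\lambda$ are decreasing. Integrating \eqref{eq:system} over $[0,1]$ therefore gives
\[u(0)\ge e^{-\lambda}w(0)\int D^{q-1},\qquad w(0)\ge\mu\,e^{-\lambda}u(0)\int D^{-q}.\]
Thus $\mu\le e^{2\lambda}/N_q$, where
\[N_q:=\int D^{q-1}\int D^{-q}=\iint\Big(\frac{D(x)}{D(y)}\Big)^q\frac{\de x\de y}{D(x)}.\]
The ratio $D(x)/D(y)$ is continuous and takes values on both sides of $1$, so $N_q$ grows exponentially as $q\to\pm\infty$. Lemma~\ref{lem:test} with $z=u$ gives $k_q^\lambda[r;D]\le\max r+\mu$. For large $|q|$, we choose $\lambda=\frac12\ln N_q$ and obtain
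\[0\le c_q^*[r;D]\le\frac{2(\|r\|_\infty+1)}{\ln N_q}=O(1/|q|).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
(i) The constant $1$ is an eigenfunction.

(ii) A translation by $1/2$ preserves evenness and reverses both monotonicities, so we may assume that $r$ is nonincreasing on $[0,1/2]$. Fix $q$ and an eigenfunction $v\in\mcp_0$ of $A_q$. It is even by uniqueness. Hence $J:=D^{1-q}v'$ vanishes at $0$ and $1/2$, and $J'=(k_q^0-r)D^{-q}v$. Let $x\in[0,1/2]$. If $r(x)\ge k_q^0$, then $J'\le0$ on $[0,x]$; otherwise $J'\ge0$ on $[x,1/2]$. In both cases $J(x)\le0$, so $v'\le0$ on $[0,1/2]$.

The even periodic function $D'v'$ is therefore nonnegative if $D$ varies in the same direction as $r$, and nonpositive in the opposite case. For $p>q$, \eqref{eq:A} gives
\[\frac{A_pv}{v}=k_q^0-(p-q)\frac{D'v'}{v}.\]
By Lemma~\ref{lem:test}, $k_p^0\le k_q^0$ in the first case and $k_p^0\ge k_q^0$ in the second.

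(iii) We have $r=1$ at every extremum of $D$, so $k_q^0\to1$ as $q\to\pm\infty$ by Theorem~\ref{thm:limits}\,(i). Integrating the equation of an eigenfunction $v\in\mcp_0$ gives $\int(k_q^0-r)D^{-q}v=0$. Hence $k_q^0<1$ for every $q$.

(iv) The speed is positive for some $q$ by \eqref{eq:speed}, and it tends to $0$ as $q\to\pm\infty$ by Theorem~\ref{thm:limits}\,(ii).
\end{proof}

\end{document}
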